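\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Sample-Optimal Monte Carlo Tree Search in Imperfect\\ Information Games with Unknown Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

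\begin{abstract}
Self-play is a standard way of learning in imperfect information games. Suppose that the players observe only their own trajectories, that the game lasts $H$ steps with rewards in $[0,1]$, and that player $i$ has $N_i$ pairs of an information set and an action. Learning an $\epsilon$-Nash equilibrium of a zero-sum game then takes $H(N_1+N_2)/\epsilon^2$ episodes, up to logarithmic factors. This rate has been attained only by players who are given their tree of information sets in advance. For players who must discover the tree, the best known bound is larger by a factor of $H$.
We close this gap. Our algorithm is a Monte Carlo tree search in which each information set reports to its parent a value accumulated over its subtree. It has no parameters and updates only the information sets that it visits. Against any adaptive opponent, its regret is $\tO(\sqrt{NL^*}+N)$ with high probability, where $L^*$ is the total loss of the best fixed strategy. This gives the optimal rate in self-play, and a rate with no factor of $H$ when payoffs come at the end of the game. The algorithm also learns extensive form correlated equilibria of general-sum games with unknown structure.
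\end{abstract}

\section{Introduction}

Regret minimization underlies many methods for solving imperfect information games \citep{zinkevich2007}. If two players of a zero-sum game both have small regret, their average strategies form an approximate Nash equilibrium (NE). When the game is available only through play, each player has to achieve this from \emph{trajectory feedback}: she sees the information sets that she visits, the actions available there, and her losses.

The number of episodes needed has been studied in a series of papers. Let $H$ be the length of the game and $N_i$ the number of pairs of an information set and an action of player $i$. Following the sampling methods of \citet{lanctot2009} and \citet{farina2021}, \citet{kozuno2021} obtained a bound of order $\epsilon^{-2}$ that is quadratic in the number of information sets. \citet{bai2022a} made the dependence linear, with $\tO(H^3(N_1+N_2)/\epsilon^2)$ episodes.\footnote{The notation $\tO$ hides factors polylogarithmic in the size of the game, the number of episodes, $1/\epsilon$, and the inverse failure probability.} \citet{fiegel2023} then proved a lower bound of order $H(N_1+N_2)/\epsilon^2$ and matched it with an algorithm called Balanced FTRL.

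The last two algorithms start by traversing the player's whole tree of information sets, since they weight each information set by the size of its subtree. A learner that can only play the game does not have this information. For such a learner, \citet{fiegel2023} gave a second algorithm, Adaptive FTRL, which needs $\tO(H^2(N_1+N_2)/\epsilon^2)$ episodes. They left open whether the optimal rate can be reached without knowing the tree, and we are not aware of a later improvement. In unbalanced trees, the missing factor $H$ can be polynomial in the size of the game.

Discovering a tree while learning on it is the usual situation in Monte Carlo tree search (MCTS). \citet{kovarik2018} studied MCTS in games with simultaneous moves and otherwise perfect information. They showed that local no-regret learners can fail when each is fed the latest sampled payoff, and that they succeed when each is instead fed a value accumulated over the child's past. In this paper, we settle the question above with an algorithm that also passes accumulated values up the tree.

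\subsection{Contributions}

We introduce an algorithm, II-MCTS-A, whose back-propagation rule is homogeneous in the accumulated losses. Because of this, an information set needs to know neither the size of its subtree nor how often the opponent lets the player reach it.

In Theorem~\ref{thm:main}, we prove that its regret after $T$ episodes is $\tO(\sqrt{NBT})$ with high probability, where $B\le H$ bounds the total loss in one episode. The algorithm is told nothing about the tree, $N$, $H$, $B$, $T$, or the confidence level. The theorem also gives two refinements which the bounds quoted above do not provide even for a known tree: $BT$ can be replaced by the loss of the best fixed strategy, and $N$ by the size of the part of the tree that was actually seen (or by $H$, if this is larger).

In Corollary~\ref{cor:nash}, we deduce that $\tO(B(N_1+N_2)/\epsilon^2)$ episodes of self-play suffice for an $\epsilon$-NE. For $B=H$, this matches the lower bound of \citet{fiegel2023}. For games with a single payoff in $[0,1]$ at the end, we have $B=1$ and the depth disappears from the bound.

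Finally, in Theorem~\ref{thm:efce} we run the same algorithm on a larger tree and obtain extensive form correlated equilibria of general-sum games, again with no knowledge of the structure.

\subsection{Article outline}

Section~\ref{sec:background} defines the model and discusses the methods that we build on. Section~\ref{sec:algorithm} presents the algorithm and identifies the optimization problem solved by its back-propagation. Section~\ref{sec:regret} proves the regret bound and shows that it is tight. Section~\ref{sec:equilibria} derives the consequences for equilibria, and Section~\ref{sec:conclusion} gives a summary and open questions. Two auxiliary lemmas are proved in the appendix.

\section{Background}\label{sec:background}

\subsection{Imperfect information games}

We describe a finite game with perfect recall from the viewpoint of one player. She has a set $\cX$ of \emph{information sets}, and each $x\in\cX$ has a nonempty set $\cA(x)$ of actions. A pair $e=(x,a)$ with $a\in\cA(x)$ is a \emph{sequence}, and $N$ is the number of sequences. By perfect recall, each $x$ has a unique parent $\sigma(x)$. This is the last sequence played before $x$, or $\emptyset$ if there is none. We write $\ch(e)=\{x:\sigma(x)=e\}$. The \emph{depth} $H\le N$ is the largest number of information sets on a path of this tree.

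A \emph{strategy} $\pi$ assigns a distribution $\pi(\cdot|x)$ on $\cA(x)$ to each $x$. Its \emph{realization plan} $\mu$ is given by $\mu(\emptyset)=1$ and $\mu(x,a)=\mu(\sigma(x))\pi(a|x)$. The realization plans form the polytope
\[
\cM=\Big\{\mu\in[0,1]^N:\ \sum_{a\in\cA(x)}\mu(x,a)=\mu(\sigma(x))\ \text{ for all }x\in\cX\Big\}.
\]

If we sample all moves of chance and of the other players in advance, we obtain an \emph{environment} $\omega$. It specifies a first information set in $\ch(\emptyset)$. For each sequence $e$, it specifies a loss $\omega(e)\in[0,1]$ and either a successor in $\ch(e)$ or the end of the episode. We say that $\omega$ \emph{offers} $(x,a)$ if a player who takes the actions on the path to $x$ does arrive at $x$. A player with plan $\mu$ plays $e$ with probability $\mu(e)$ if $e$ is offered, and with probability $0$ otherwise.

By $B\le H$ we denote an upper bound on the total loss in one episode. The model of \citet{fiegel2023} has $B=H$. A terminal loss in $[0,1]$ can be charged to the player's last sequence, which gives $B=1$.

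\subsection{Trajectory feedback and regret}

Before episode $t$, the player fixes a strategy with plan $\mu_t$, and an adversary fixes a distribution $\nu_t$ over environments. Both may depend on the whole past. Let $\cF_{t-1}$ be the $\sigma$-algebra generated by this past together with $\mu_t$ and $\nu_t$. The episode is then played in an environment drawn from $\nu_t$. The player observes only the information sets that she visits, their action sets, and her losses.

Let $y_t(e)$ be the loss observed at $e$ in episode $t$, with $y_t(e)=0$ if $e$ was not played. The \emph{counterfactual loss} of $e$ is
\[
\ell_t(e)=\E_{\omega\sim\nu_t}\big[\omega(e)\,\mathbf 1\{\omega\text{ offers }e\}\big]\in[0,1].
\]
The expected loss of a plan $\mu$ in episode $t$ is $\langle\ell_t,\mu\rangle$, and
\begin{equation}\label{eq:feedback}
\E[y_t(e)\mid\cF_{t-1}]=\mu_t(e)\,\ell_t(e).
\end{equation}

\begin{definition}[Regret]
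The regret after $T$ episodes is
\[
R_T=\sum_{t=1}^T\langle\ell_t,\mu_t\rangle-L_T^*,\qquad\text{where}\quad L_T^*=\min_{\mu\in\cM}\sum_{t=1}^T\langle\ell_t,\mu\rangle .
\]
\end{definition}

\subsection{Monte Carlo tree search with accumulated values}

MCTS stores statistics for the part of the tree seen so far. In each episode, it selects actions by a local rule and then updates the visited nodes from the bottom up.

Two ideas of \citet{kovarik2018} have parallels in our algorithm. The first is their explanation of why local guarantees do not compose. A subtree changes only when it is visited, whereas the regret of its parent counts every occasion on which it was offered. The second is their remedy, the algorithm SM-MCTS-A, in which a parent learns from the average payoff of the child's subtree in place of the current sample.

Their analysis is asymptotic and uses the fact that every subgame has a fixed value. Under imperfect information there is no such value, because the opponent changes the distribution of hidden states within an information set. Plain MCTS over information sets is known not to converge to a NE in general \citep{lisy2015}. We therefore need a different accumulated value and a different proof.

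\subsection{Relation to regularized leaders}

The algorithms of \citet{kozuno2021}, \citet{bai2022a} and \citet{fiegel2023} apply mirror descent or follow-the-regularized-leader (FTRL) with an entropic regularizer. Their main difficulty is to choose a learning rate for each information set. The balanced algorithms derive it from subtree sizes, and Adaptive FTRL derives it from estimated reach probabilities. Later work treats fixed sampling strategies \citep{fiegel2024}, last-iterate convergence \citep{fiegel2026}, and changing comparators \citep{pasteris2026}. Our algorithm follows the leader for a slightly curved version of the loss and has no separate regularizer.

\subsection{Relation to bandit algorithms and power means}

Polynomial potentials and logarithmically damped importance weights appear in \citet{audibert2010}. The use of an underestimate of the loss to get high-probability bounds is also the basis of implicit exploration \citep{neu2015}. For a decision set known in advance, bounds in terms of $L^*_T$ have been obtained with the log-barrier \citep{wei2018,lee2020}. \citet{dam2020} introduced power means into MCTS. They use a visit-weighted mean with a positive exponent to estimate values in stationary problems. We use an unweighted power sum with a negative exponent, and it also determines the strategy.

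\section{Application of Accumulated Values to Imperfect Information}\label{sec:algorithm}

We first describe the algorithm for a fixed exponent $p\ge1$, and then say how $p$ is chosen.

\subsubsection*{Description of II-MCTS-A$(p)$}

The algorithm keeps a set $\bT$ of information sets in memory, initially empty. Each sequence $(x,a)$ with $x\in\bT$ has a \emph{counter} $G(x,a)\ge1$, and we call such a sequence \emph{stored}. For $x\in\bT$, the values and the strategy are
\begin{equation}\label{eq:backup}
\begin{gathered}
Q(x,a)=G(x,a)+\sum_{x'\in\ch(x,a)}V(x'),\qquad
V(x)=\Big(\sum_{a\in\cA(x)}Q(x,a)^{-p}\Big)^{-1/p},\\
\pi(a|x)=\big(V(x)/Q(x,a)\big)^{p}.
\end{gathered}
\end{equation}
For $x\notin\bT$, we set $G(x,\cdot)=0$ and $V(x)=0$, and the strategy is uniform. Thus every action has positive probability.

Write $G_t$ for the counters after episode $t$. The plan $\mu_t$ is obtained from $G_{t-1}$ by \eqref{eq:backup}. A sequence $e$ stored before episode $t$ is updated by
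\begin{equation}\label{eq:update}
G_t(e)=G_{t-1}(e)\,\big(1+z_t(e)\big)^{y_t(e)/p},\qquad\text{where}\quad z_t(e)=\frac{p}{\mu_t(e)\,G_{t-1}(e)}.
\end{equation}
Only the counters of played sequences change. Every visited information set that was not in $\bT$ is added to it, with all its counters equal to $1$. In particular, $\bT$ always contains the ancestors of its elements.

When $z_t(e)$ is small, \eqref{eq:update} adds approximately $y_t(e)/\mu_t(e)$ to the counter. So $G(e)$ estimates the loss of $e$ summed over all offers of $e$, including those that were declined. To turn this sum into an average, we would need the number of offers, which is unknown. This is why \eqref{eq:backup} is homogeneous. Multiplying all counters in a subtree by a constant multiplies its value by that constant and leaves its strategy unchanged, so the division never has to be carried out.

Algorithm~\ref{alg} shows one episode, started at the first information set with $m=1$. It uses $O(|\cA(x)|)$ arithmetic operations and exponentiations at each visited $x$.

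\begin{algorithm}[t]
\caption{\textsc{Visit}$(x,m)$, where $m$ is the player's own probability of reaching $x$. The call returns the change of $V(x)$.}\label{alg}
\begin{algorithmic}[1]
\IF{the episode has ended}
\RETURN $0$
\ENDIF
\STATE $\mathit{new}\leftarrow(x\notin\bT)$
\IF{$\mathit{new}$}
\STATE add $x$ to $\bT$; \ $V(x)\leftarrow0$; \ $G(x,a),Q(x,a)\leftarrow1$ for all $a\in\cA(x)$
\ENDIF
\STATE play $a$ with probability $\pi(a|x)\propto Q(x,a)^{-p}$ and observe the successor $x'$
\STATE $\Delta\leftarrow$ \textsc{Visit}$(x',\,m\pi(a|x))$; \ $y\leftarrow$ the loss at $(x,a)$
\IF{not $\mathit{new}$}
\STATE $g\leftarrow G(x,a)$; \ $G(x,a)\leftarrow g\big(1+p/(m\pi(a|x)g)\big)^{y/p}$; \ $\Delta\leftarrow\Delta+G(x,a)-g$
\ENDIF
\STATE $Q(x,a)\leftarrow Q(x,a)+\Delta$; \ $v\leftarrow V(x)$; \ $V(x)\leftarrow(\sum_bQ(x,b)^{-p})^{-1/p}$
\RETURN $V(x)-v$
\end{algorithmic}
\end{algorithm}

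\subsubsection*{Choice of the exponent}

Let $n_t$ be one plus the number of sequences at the information sets seen in episodes $1,\dots,t$. Let $Y_t$ be the total loss observed in these episodes. Put
\[
u_t=n_t+Y_t,\qquad r_t=\sqrt{n_tu_t}.
\]
These quantities are nondecreasing and known to the player, and $1\le n_t\le r_t\le u_t$.

The full algorithm, \emph{II-MCTS-A}, works in epochs. An epoch that begins after episode $s$ (initially $s=0$) runs II-MCTS-A$(p)$ from an empty memory, with $p=\sqrt{u_s/n_s}\ge1$. It ends after the first episode $t$ with $r_t>2r_s$. The quantities $n_t$ and $Y_t$ are never reset.

\subsubsection*{The global meaning of the local rule}

For a run with exponent $p$, put $q=1+1/p$ and
\begin{equation}\label{eq:potential}
F_t(\mu)=\sum_eG_t(e)\,\mu(e)^q,\qquad\Phi_t=\min_{\mu\in\cM}F_t(\mu).
\end{equation}
The minimum is over the polytope of the whole tree, which the algorithm does not know. Nevertheless, the algorithm attains it.

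\begin{lemma}\label{lem:leader}
The plan $\mu_t$ of II-MCTS-A$(p)$ minimizes $F_{t-1}$ over $\cM$.
\end{lemma}

\begin{proof}
Write $G=G_{t-1}$. For a strategy $\pi$ with plan $\mu$, define
\[
W^\pi(x)=\sum_a\pi(a|x)^q\Big(G(x,a)+\sum_{x'\in\ch(x,a)}W^\pi(x')\Big).
\]
Unfolding the recursion gives $F_{t-1}(\mu)=\sum_{x\in\ch(\emptyset)}W^\pi(x)$. We show by backward induction that $W^\pi(x)\ge V(x)$, with equality for the strategy of the algorithm.

If $x\notin\bT$, all counters at and below $x$ vanish, and both sides are $0$. Let $x\in\bT$, and abbreviate $\pi_a=\pi(a|x)$ and $Q_a=Q(x,a)$. The induction hypothesis gives $W^\pi(x)\ge\sum_a\pi_a^qQ_a$. By H\"older's inequality with exponents $q$ and $p+1$,
\[
1=\sum_a(\pi_a^qQ_a)^{1/q}Q_a^{-1/q}\le\Big(\sum_a\pi_a^qQ_a\Big)^{1/q}\Big(\sum_aQ_a^{-p}\Big)^{1/(p+1)} .
\]
Hence $\sum_a\pi_a^qQ_a\ge V(x)$. For $\pi_a=(V(x)/Q_a)^p$ we have $\pi_a^qQ_a=\pi_aV(x)$, so equality holds.
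\end{proof}

\section{Regret of II-MCTS-A}\label{sec:regret}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Let $T\ge1$ and $\delta\in(0,1)$. Put $\iota=\ln\big(2N(T+1)^2/\delta\big)$ and $\bar n=\max\{n_T,H\}\le N+1$. For every tree and every adaptive adversary, with probability at least $1-\delta$, II-MCTS-A satisfies both
\begin{align}
R_T&\le136\,\iota\sqrt{\bar nBT},\label{eq:worst}\\
R_T&\le68\,\iota\sqrt{\bar nL_T^*}+5000\,\iota^2\bar n.\label{eq:small}
\end{align}
\end{theorem}

The proof compares $\Phi_t$ with two quantities. We first show that $\Phi_t$ is almost as large as the observed loss, on every sample path. We then show that, with high probability, it is not much larger than the loss of any fixed plan. In Sections~\ref{sec:lower} and~\ref{sec:upper}, we consider a single run of II-MCTS-A$(p)$ from an empty memory, so that $\Phi_0=0$, and we count episodes and losses from the start of this run.

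\subsection{The accumulated value keeps up with the observed loss}\label{sec:lower}

\begin{lemma}\label{lem:step}
In every episode $t$,
\[
\Phi_t-\Phi_{t-1}\ge\sum_ey_t(e)\,\frac{\mu_t(e)^{1/p}}{1+z_t(e)},
\]
where the sum is over the sequences stored before episode $t$.
\end{lemma}

\begin{proof}
All sums below are over these sequences. We drop the argument $e$ and write $G=G_{t-1}(e)$, $G'=G_t(e)$, $\mu=\mu_t(e)$, $y=y_t(e)$ and $z=z_t(e)$.

Let $m\in\cM$. The function $F_{t-1}$ is differentiable, and $\mu_t$ minimizes it over the convex set $\cM$ by Lemma~\ref{lem:leader}. Therefore $\sum_eqG\mu^{1/p}(m-\mu)\ge0$. We subtract this quantity and discard the nonnegative terms of $F_t(m)$ that belong to new sequences. This gives
\[
F_t(m)-\Phi_{t-1}\ge\sum_e\Big(G'm^q-qG\mu^{1/p}m+\tfrac1pG\mu^q\Big).
\]
Each summand is convex in its own variable $m\ge0$. Its derivative vanishes when $G'm^{1/p}=G\mu^{1/p}$. By \eqref{eq:update}, this happens at $m=\mu(1+z)^{-y}$, where the summand equals
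\[
\tfrac1pG\mu^{1/p}(\mu-m)=\mu^{1/p}\,\frac{1-(1+z)^{-y}}{z}.
\]
The function $y\mapsto1-(1+z)^{-y}$ is concave, with values $0$ at $y=0$ and $z/(1+z)$ at $y=1$. Since $y\in[0,1]$, the summand is at least $y\mu^{1/p}/(1+z)$. Taking the minimum over $m\in\cM$ finishes the proof.
\end{proof}

The factor $\mu_t(e)^{1/p}/(1+z_t(e))$ can be far from $1$, for instance when $\mu_t(e)$ is exponentially small in the depth. In that case the counter of $e$ grows quickly, and we can charge the shortfall to its logarithm.

\begin{lemma}\label{lem:path}
Suppose that after $t$ episodes, $n$ sequences are stored and all counters are at most $\exp(\lambda)$, where $\lambda\geq0$. Then
\[
Y_t\le\Phi_t+n+(p+1)n\lambda+\lambda Y_t/p .
\]
\end{lemma}

\begin{proof}
Consider an episode $s\le t$ and a sequence stored before it, and use the abbreviations of the previous proof. We have $1/\mu=zG/p\le(1+z)G$. Counters never decrease, so $\ln G\le\lambda$. The inequality $1-v\le\ln(1/v)$ now gives
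\[
1-\frac{\mu^{1/p}}{1+z}\le\ln(1+z)+\frac1p\ln\frac1\mu\le\Big(1+\frac1p\Big)\ln(1+z)+\frac\lambda p .
\]
We multiply by $y$ and use $y\ln(1+z)=p\ln(G'/G)$ to obtain
\[
y\le y\,\frac{\mu^{1/p}}{1+z}+(p+1)\ln\frac{G'}{G}+\frac{\lambda y}{p}.
\]
Sum this over all such episodes and sequences. The first terms add up to at most $\Phi_t$ by Lemma~\ref{lem:step}. The second terms telescope for each sequence, starting from the counter value $1$, so they add up to at most $(p+1)n\lambda$. The third terms add up to at most $\lambda Y_t/p$.

The remaining losses were observed at information sets not yet in memory. This happens at most once for each information set, so these losses total at most $n$.
\end{proof}

\subsection{The counters do not overestimate}\label{sec:upper}

The next lemma bounds the \emph{relative} error of every counter by the same amount, however rarely the sequence is offered or played. For this reason, the errors do not add up over the tree.

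\begin{lemma}\label{lem:counter}
Let $L_t(e)=1+\sum_{s\le t}\ell_s(e)$ and $\iota>0$. With probability at least $1-N(T+1)\exp(-\iota)$,
\[
G_t(e)\le\exp(\iota/p)\,L_t(e)\qquad\text{for all sequences $e$ and all $t\le T$.}
\]
\end{lemma}

\begin{proof}
Fix $e$ and omit it from the notation. Put $\hat G_t=\max\{1,G_t\}$ and $Z_t=\hat G_t/L_t$, so that $Z_0=1$. We claim that
\[
\E[\hat G_t^p\mid\cF_{t-1}]\le\hat G_{t-1}^p+p\,\hat G_{t-1}^{p-1}\ell_t .
\]
If $e$ is not stored before episode $t$, then $\hat G_t=\hat G_{t-1}=1$ and the claim holds. Otherwise,
\[
G_t^p=G_{t-1}^p(1+z_t)^{y_t}\le G_{t-1}^p(1+z_ty_t),
\]
and $\E[z_ty_t\mid\cF_{t-1}]=p\ell_t/G_{t-1}$ by \eqref{eq:feedback}. This proves the claim.

Let $\theta=\ell_t/L_{t-1}\in[0,1]$. Then $L_t=(1+\theta)L_{t-1}$ is $\cF_{t-1}$-measurable. The weighted AM--GM inequality gives $pZ^{p-1}\le(p-1)Z^p+1\le pZ^p+1$ for $Z>0$. Together with $(1+\theta)^p\ge1+p\theta$, this yields
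\[
\E[Z_t^p\mid\cF_{t-1}]\le\frac{Z_{t-1}^p+p\theta Z_{t-1}^{p-1}}{(1+\theta)^p}\le\frac{(1+p\theta)Z_{t-1}^p+\theta}{1+p\theta}\le Z_{t-1}^p+1 .
\]
Hence $(Z_t^p+T-t)_{t\le T}$ is a nonnegative supermartingale with initial value $T+1$. By Ville's maximal inequality, the probability that $Z_t^p>\exp(\iota)$ for some $t\le T$ is at most $(T+1)\exp(-\iota)$. A union bound over $e$ completes the proof.
\end{proof}

Combining the two bounds, we get a guarantee for one run.

\begin{proposition}\label{prop:run}
Let $p\ge1$ and $\iota\ge\max\{2,\ln(T+1)\}$. On the event of Lemma~\ref{lem:counter}, for all $t\le T$ and all $\mu\in\cM$,
\[
Y_t-\sum_{s\le t}\langle\ell_s,\mu\rangle\le5\iota\,pn+3\iota\,Y_t/p,
\]
where $n$ is the number of sequences stored after episode $t$.
\end{proposition}

\begin{proof}
On this event, $\ln G_t(e)\le\iota/p+\ln(T+1)\le2\iota$ for every stored $e$. Lemma~\ref{lem:path} with $\lambda=2\iota$ gives $\Phi_t\ge Y_t-D$, where $D=n+4\iota pn+2\iota Y_t/p$.

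On the other hand, $\mu(e)^q\le\mu(e)\le1$, and only the $n$ stored sequences have nonzero counters. Thus
\begin{equation}\label{eq:optimism}
\Phi_t\le\sum_eG_t(e)\mu(e)\le\exp(\iota/p)\Big(n+\sum_{s\le t}\langle\ell_s,\mu\rangle\Big).
\end{equation}
It follows that
\[
n+\sum_{s\le t}\langle\ell_s,\mu\rangle\ge\exp(-\iota/p)(Y_t-D)\ge(1-\iota/p)Y_t-D .
\]
We rearrange and use $2n\le\iota pn$.
\end{proof}

\subsection{Summing over the epochs}

To pass from observed losses to expected ones, we use a standard estimate, which is proved in the appendix.

\begin{lemma}\label{lem:conc}
Let $\iota\ge1$. For any algorithm, with probability at least $1-T\exp(-\iota)$,
\[
\sum_{t=1}^T\langle\ell_t,\mu_t\rangle\le Y_T+2\sqrt{H\iota Y_T}+2H\iota .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\iota\ge\max\{2,\ln(T+1)\}$. Each epoch starts at a stopping time, and its exponent is determined at that time. We can therefore apply Lemma~\ref{lem:counter} to each epoch conditionally on its past, stopping the supermartingales when the epoch ends. There are at most $T$ epochs, so the probability that the lemma fails in one of them is at most $TN(T+1)\exp(-\iota)\le\delta/2$. Lemma~\ref{lem:conc} fails with probability at most $\delta/2$. From now on, assume that neither failure occurs.

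Let the epochs begin after episodes $0=s_0<\dots<s_K<T$, and put $s_{K+1}=T$. Fix a plan $\mu^*$ that attains $L_T^*$. Consider the epoch that begins after $s=s_k$, and let $t=s_{k+1}-1$. The epoch has not ended by episode $t$, so $n_tu_t\le4n_su_s$. Both factors are nondecreasing, hence $n_t\le4n_s$ and $u_t\le4u_s$.

In episodes $s+1,\dots,t$, the run stores at most $n_t$ sequences and observes a loss of at most $u_t$. By Proposition~\ref{prop:run}, this loss exceeds the loss of $\mu^*$ in the same episodes by at most
\[
5\iota p\cdot4n_s+3\iota\cdot4u_s/p=32\,\iota r_s .
\]
Here we used $pn_s=u_s/p=r_s$. The loss in the remaining episode $s_{k+1}$ is at most the number of information sets visited in it, which is at most $n_{s_{k+1}}\le r_{s_{k+1}}$.

Since $r_{s_{k+1}}>2r_{s_k}$ for $k<K$, we have $\sum_{k=0}^Kr_{s_k}\le2r_T$ and $\sum_{k=0}^Kr_{s_{k+1}}\le3r_T$. Consequently,
\begin{equation}\label{eq:observed}
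Y_T-L_T^*\le64\iota r_T+3r_T\le66\iota\big(\bar n+\sqrt{\bar nY_T}\big).
\end{equation}
Adding Lemma~\ref{lem:conc} and using $H\le\bar n$, we get
\begin{equation}\label{eq:final}
R_T\le68\iota\big(\bar n+\sqrt{\bar nY_T}\big).
\end{equation}

If $\bar n\le BT$, then \eqref{eq:worst} follows from \eqref{eq:final} and $Y_T\le BT$. Otherwise it follows from $R_T\le BT\le\sqrt{\bar nBT}$.

For \eqref{eq:small}, we read \eqref{eq:observed} as a quadratic inequality in $\sqrt{Y_T}$. As $\iota\ge2$, it implies
\[
\sqrt{Y_T}\le66\iota\sqrt{\bar n}+\sqrt{L_T^*+66\iota\bar n}\le\sqrt{L_T^*}+72\iota\sqrt{\bar n}.
\]
We substitute this into \eqref{eq:final} and use $68\iota(1+72\iota)\le5000\iota^2$.
\end{proof}

\subsection{Dependence of the regret on the game depth}

The sum defining $V(x)$ in \eqref{eq:backup} is deliberately not divided by $|\cA(x)|$. This gives $V(x)\le\min_aQ(x,a)$, so the comparator in \eqref{eq:optimism} pays nothing for the number of decisions that it makes. With a normalized mean and $A$ actions everywhere, the same argument would lose a factor $A^{H/p}$ in \eqref{eq:optimism}, and hence a factor of order $\sqrt H$ in the regret. The cost of omitting the normalization is the factor $\mu^{1/p}$ in Lemma~\ref{lem:step}, which Lemma~\ref{lem:path} controls without reference to the depth.

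The remaining dependence on $B$ cannot be removed. For completeness, we recall the reduction to bandits that underlies the lower bound of \citet{fiegel2023}.

\begin{proposition}\label{prop:lower}
Let $B\ge1$, $N\ge2B$ and $T\ge N/B$ be integers. There is a tree of depth $B$ with at most $N$ sequences on which every algorithm, even one that knows the tree, has $\E R_T\ge\sqrt{NBT}/30$ against some adversary.
\end{proposition}

\begin{proof}
The root has $K=\lfloor N/B\rfloor$ actions, each followed by a chain of $B-1$ information sets with one action. The loss of the first action is repeated at all $B$ steps. This is a $K$-armed bandit with losses multiplied by $B$. For $T\ge K\ge2$, there is a distribution over sequences of loss vectors in $[0,1]^K$ against which every bandit algorithm has expected regret at least $\sqrt{KT}/20$ \citep[Theorem~5.1]{auer2002}. The claim follows from $K\ge N/(2B)$.
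\end{proof}

\section{Exploitability and correlated equilibria}\label{sec:equilibria}

We now let every player run her own copy of the algorithm. The players do not communicate. We write $N_i$ for the number of sequences of player $i$, and $H$ and $B$ for bounds valid for all players.

\subsection{Zero-sum games}

Suppose that there are two players whose total losses add up to a constant. Let $U(\mu^1,\mu^2)$ be the expected total loss of player~1, which is bilinear in the two plans. The \emph{exploitability} of a profile is
\[
\mathrm{expl}(\mu^1,\mu^2)=\max_{m^2}U(\mu^1,m^2)-\min_{m^1}U(m^1,\mu^2).
\]
A profile with exploitability at most $\epsilon$ is an $\epsilon$-NE.

\begin{corollary}\label{cor:nash}
Let both players run II-MCTS-A for $T$ episodes, and put $\bar\mu^i=\frac1T\sum_t\mu_t^i$. With probability at least $1-2\delta$,
\[
\mathrm{expl}(\bar\mu^1,\bar\mu^2)\le272\sqrt{\frac{B(N_1+N_2)}{T}}\;\ln\frac{2(N_1+N_2)(T+1)^2}{\delta}.
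\]
In particular, $\tO\big(B(N_1+N_2)/\epsilon^2\big)$ episodes suffice for an $\epsilon$-NE.
\end{corollary}

\begin{proof}
For each player, the other player and chance together form an adaptive adversary. By bilinearity, the two regrets are
\[
\sum_tU(\mu_t^1,\mu_t^2)-T\min_{m^1}U(m^1,\bar\mu^2)
\qquad\text{and}\qquad
T\max_{m^2}U(\bar\mu^1,m^2)-\sum_tU(\mu_t^1,\mu_t^2).
\]
Their sum is $T$ times the exploitability. We apply \eqref{eq:worst} to each of them and use $\sqrt{N_1+1}+\sqrt{N_2+1}\le2\sqrt{N_1+N_2}$.
\end{proof}

\subsection{General-sum games}

Consider any number of players and strategy profiles $(\pi_t^i)_i$, $t=1,\dots,T$. A mediator secretly draws $t$ uniformly at random. Whenever player $i$ reaches an information set $x$, the mediator recommends an action drawn from $\pi_t^i(\cdot|x)$. A player who disobeys receives no further recommendations. The profiles form an \emph{$\epsilon$-extensive form correlated equilibrium} ($\epsilon$-EFCE) if no player can lower her expected loss by more than $\epsilon$ through any such behavior while the others obey \citep{vonstengel2008}.

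Let $A$ be the largest number of actions at an information set. \citet{song2022} learn an $\epsilon$-EFCE from trajectories in $\tO(\mathrm{poly}(H)\max_i|\cX_i|A^2/\epsilon^2)$ episodes. \citet{bai2022b} save a factor of $A$ for the weaker notion in which a deviation is triggered by one fixed recommendation. Both methods use exploration strategies computed from the tree. The next theorem removes this requirement.

\begin{theorem}\label{thm:efce}
There is an uncoupled algorithm that uses only trajectory feedback and no knowledge of the game, and whose profiles form an $\epsilon$-EFCE with probability at least $1-\delta$ after $\tO(BHA\max_iN_i/\epsilon^2)$ episodes.
\end{theorem}

The proof uses the fixed-point method of \citet{blum2007} and \citet{gordon2008}. We sample the recommendations internally, as \citet{ito2020} does for swap regret, and compute the fixed point from the top down, as \citet{farina2022} do.

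A player who faces the mediator has her own decision problem with perfect recall, which we call the \emph{deviation tree}. It has two kinds of information sets, both with action set $\cA(x)$:
\begin{itemize}
\item $[x,a]$: the player is at $x$, has obeyed so far, and is recommended $a\in\cA(x)$;
\item $[x;w,a]$: she is at $x$ and has disobeyed the recommendation $a$ at a strict ancestor $w$ of $x$. Here $a\in\cA(w)$ is different from the action that leads from $w$ to $x$.
\end{itemize}
Each label determines all earlier observations and actions of the player, so this is indeed a tree. It has depth at most $H$. Each $x$ has at most $HA$ copies, so there are at most $HAN$ sequences.

Given a strategy $\hat\pi$ on the deviation tree and a strategy $\pi$ on the original tree, the \emph{composite player} $(\hat\pi,\pi)$ draws recommendations from $\pi$ by herself and responds to them using $\hat\pi$. The following lemma is proved in the appendix.

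\begin{lemma}\label{lem:fixed}
Suppose that $\hat\pi$ gives every action positive probability. There is a strategy $\pi$ such that, in every environment, the composite player $(\hat\pi,\pi)$ plays each sequence with the same probability as $\pi$. The distribution $\pi(\cdot|x)$ can be computed from the values of $\hat\pi$ at the copies of $x$ and of its ancestors.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:efce}]
Each player runs II-MCTS-A on her deviation tree. In episode $t$, it prescribes a strategy $\hat\pi_t$. She takes $\pi_t$ from Lemma~\ref{lem:fixed} and acts as the composite player $(\hat\pi_t,\pi_t)$. By the last part of the lemma, she can compute $\pi_t(\cdot|x)$ on arrival at $x$. By the first part, her play is distributed as if she used $\pi_t$.

Fix a player. An environment of the original tree, together with independent recommendations drawn from $\pi_t$, is an environment of the deviation tree. Its distribution is determined before the episode, so Theorem~\ref{thm:main} applies. Against this distribution, the expected loss of $\hat\pi_t$ equals the expected loss of obeying the mediator who has drawn $t$. The fixed strategies on the deviation tree are exactly the possible behaviors towards the mediator. Hence the regret on the deviation tree is $T$ times the largest gain from a deviation.

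By \eqref{eq:worst} and a union bound over the players, all these gains are $\tO(\sqrt{BHA\max_iN_i/T})$ with probability at least $1-\delta$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We studied learning from trajectories in imperfect information games whose structure is not known to the players. Our main result is that knowing the tree of information sets does not improve the worst-case regret or sample complexity by more than logarithmic factors. The optimal rate is attained by a tree search that back-propagates accumulated values through a homogeneous rule. Table~\ref{tab:summary} compares the result with earlier bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l}
Algorithm & Needs the tree & Episodes\\\hline
IXOMD \citep{kozuno2021} & no & $H^2(|\cX_1|N_1+|\cX_2|N_2)/\epsilon^2$\\
Balanced OMD \citep{bai2022a} & yes & $H^3(N_1+N_2)/\epsilon^2$\\
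Balanced FTRL \citep{fiegel2023} & yes & $H(N_1+N_2)/\epsilon^2$\\
Adaptive FTRL \citep{fiegel2023} & no & $H^2(N_1+N_2)/\epsilon^2$\\
II-MCTS-A (Corollary~\ref{cor:nash}) & no & $H(N_1+N_2)/\epsilon^2$\\\hline
Lower bound \citep{fiegel2023} & -- & $H(N_1+N_2)/\epsilon^2$
\end{tabular}
\caption{Episodes needed for an $\epsilon$-NE when every step has a reward in $[0,1]$, up to logarithmic factors. The first two bounds were stated for action sets of equal size.}\label{tab:summary}
\end{table}

\subsection{Open problems and future work}

We have not optimized the logarithmic factors or the constants, and we have not evaluated the algorithm empirically. The restarts serve only to tune $p$, and it would be useful to avoid them. We also do not know whether the factor $H$ in Theorem~\ref{thm:efce} is necessary. Finally, Proposition~\ref{prop:lower} concerns the worst tree of a given size, which leaves a finer question.

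\begin{problem}
Is there a single algorithm that, on every individual tree, matches up to logarithmic factors the minimax regret of a learner who knows that tree?
\end{problem}

\begin{thebibliography}{99}

\bibitem[Audibert and Bubeck(2010)]{audibert2010}
J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. \emph{JMLR}, 11, 2010.

\bibitem[Auer et~al.(2002)]{auer2002}
P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32, 2002.

\bibitem[Bai et~al.(2022a)]{bai2022a}
Y. Bai, C. Jin, S. Mei, and T. Yu. Near-optimal learning of extensive-form games with imperfect information. \emph{ICML}, 2022.

\bibitem[Bai et~al.(2022b)]{bai2022b}
Y. Bai, C. Jin, S. Mei, Z. Song, and T. Yu. Efficient $\Phi$-regret minimization in extensive-form games via online mirror descent. \emph{NeurIPS}, 2022.

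\bibitem[Blum and Mansour(2007)]{blum2007}
A. Blum and Y. Mansour. From external to internal regret. \emph{JMLR}, 8, 2007.

\bibitem[Dam et~al.(2020)]{dam2020}
T. Dam, P. Klink, C. D'Eramo, J. Peters, and J. Pajarinen. Generalized mean estimation in Monte-Carlo tree search. \emph{IJCAI}, 2020.

\bibitem[Farina and Sandholm(2021)]{farina2021}
G. Farina and T. Sandholm. Model-free online learning in unknown sequential decision making problems and games. \emph{AAAI}, 2021.

\bibitem[Farina et~al.(2022)]{farina2022}
G. Farina, A. Celli, A. Marchesi, and N. Gatti. Simple uncoupled no-regret learning dynamics for extensive-form correlated equilibrium. \emph{Journal of the ACM}, 69, 2022.

\bibitem[Fiegel et~al.(2023)]{fiegel2023}
C. Fiegel, P. M\'enard, T. Kozuno, R. Munos, V. Perchet, and M. Valko. Adapting to game trees in zero-sum imperfect information games. \emph{ICML}, 2023.

\bibitem[Fiegel et~al.(2024)]{fiegel2024}
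C. Fiegel, P. M\'enard, T. Kozuno, R. Munos, V. Perchet, and M. Valko. Local and adaptive mirror descents in extensive-form games. \emph{NeurIPS}, 2024.

\bibitem[Fiegel et~al.(2026)]{fiegel2026}
C. Fiegel, P. M\'enard, T. Kozuno, M. Valko, and V. Perchet. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242, 2026.

\bibitem[Gordon et~al.(2008)]{gordon2008}
G. Gordon, A. Greenwald, and C. Marks. No-regret learning in convex games. \emph{ICML}, 2008.

\bibitem[Ito(2020)]{ito2020}
S. Ito. A tight lower bound and efficient reduction for swap regret. \emph{NeurIPS}, 2020.

\bibitem[Kova\v{r}\'{\i}k and Lis\'{y}(2018)]{kovarik2018}
V. Kova\v{r}\'{\i}k and V. Lis\'{y}. Analysis of Hannan consistent selection for Monte Carlo tree search in simultaneous move games. arXiv:1804.09045, 2018.

\bibitem[Kozuno et~al.(2021)]{kozuno2021}
T. Kozuno, P. M\'enard, R. Munos, and M. Valko. Learning in two-player zero-sum partially observable Markov games with perfect recall. \emph{NeurIPS}, 2021.

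\bibitem[Lanctot et~al.(2009)]{lanctot2009}
M. Lanctot, K. Waugh, M. Zinkevich, and M. Bowling. Monte Carlo sampling for regret minimization in extensive games. \emph{NIPS}, 2009.

\bibitem[Lee et~al.(2020)]{lee2020}
C.-W. Lee, H. Luo, C.-Y. Wei, and M. Zhang. Bias no more: high-probability data-dependent regret bounds for adversarial bandits and MDPs. \emph{NeurIPS}, 2020.

\bibitem[Lis\'{y} et~al.(2015)]{lisy2015}
V. Lis\'{y}, M. Lanctot, and M. Bowling. Online Monte Carlo counterfactual regret minimization for search in imperfect information games. \emph{AAMAS}, 2015.

\bibitem[Neu(2015)]{neu2015}
G. Neu. Explore no more: improved high-probability regret bounds for non-stochastic bandits. \emph{NIPS}, 2015.

\bibitem[Pasteris et~al.(2026)]{pasteris2026}
S. Pasteris, R. Savani, and T. Turocy. Tracking the best strategy in an extensive-form game. arXiv:2608.09501, 2026.

\bibitem[Song et~al.(2022)]{song2022}
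Z. Song, S. Mei, and Y. Bai. Sample-efficient learning of correlated equilibria in extensive-form games. \emph{NeurIPS}, 2022.

\bibitem[von Stengel and Forges(2008)]{vonstengel2008}
B. von Stengel and F. Forges. Extensive-form correlated equilibrium: definition and computational complexity. \emph{Mathematics of Operations Research}, 33, 2008.

\bibitem[Wei and Luo(2018)]{wei2018}
C.-Y. Wei and H. Luo. More adaptive algorithms for adversarial bandits. \emph{COLT}, 2018.

\bibitem[Zinkevich et~al.(2007)]{zinkevich2007}
M. Zinkevich, M. Johanson, M. Bowling, and C. Piccione. Regret minimization in games with incomplete information. \emph{NIPS}, 2007.

\end{thebibliography}

\appendix

\section{The proof of Lemma~\ref{lem:conc}}

Put $X_t=\sum_ey_t(e)/H\in[0,1]$ and $S=\sum_{t\le T}\langle\ell_t,\mu_t\rangle$. By \eqref{eq:feedback}, we have $\sum_{t\le T}\E[X_t\mid\cF_{t-1}]=S/H$. Let $\eta>0$. Convexity and the inequality $1-\exp(-\eta)\ge\eta/(1+\eta)$ give
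\[
\E[\exp(-\eta X_t)\mid\cF_{t-1}]\le1-\tfrac{\eta}{1+\eta}\E[X_t\mid\cF_{t-1}]\le\exp\Big(-\tfrac{\eta}{1+\eta}\E[X_t\mid\cF_{t-1}]\Big).
\]
Hence $\exp\big(\frac{\eta}{1+\eta}\frac SH-\eta\frac{Y_T}H\big)$ has expectation at most $1$. By Markov's inequality, $S\le(1+\eta)(Y_T+H\iota/\eta)$ with probability at least $1-\exp(-\iota)$.

We take a union bound over $\eta=1/j$ for $j=1,\dots,T$. On the resulting event,
\[
S\le Y_T+Y_T/j+jH\iota+H\iota\qquad\text{for all }j\le T.
\]
Choose $j=\max\{1,\lceil\sqrt{Y_T/(H\iota)}\,\rceil\}$, which is at most $T$ because $Y_T\le HT$. Then $Y_T/j\le\sqrt{H\iota Y_T}$ and $jH\iota\le\sqrt{H\iota Y_T}+H\iota$, and the lemma follows.\qed

\section{The proof of Lemma~\ref{lem:fixed}}

We define $\pi$, and with it its plan $\mu$, from the top down. Suppose that $\pi$ has been defined at the strict ancestors of $x$, and consider an environment that offers the sequences at $x$. Let $f$ be the probability that the composite player arrives at $x$ having always obeyed. Let $g_{w,c}$ be the probability that she arrives there having disobeyed the recommendation $c$ at $w$.

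These numbers are products of probabilities of $\pi$ and $\hat\pi$ along the path to $x$, so they do not depend on which such environment we took. The induction hypothesis is
\[
f+\sum_{w,c}g_{w,c}=\mu(\sigma(x))>0 .
\]
It holds when $\sigma(x)=\emptyset$, where $f=1$ and the sum is empty. For $a,b\in\cA(x)$, put
\[
P(a,b)=\frac{1}{\mu(\sigma(x))}\Big(f\,\hat\pi\big(b\mid[x,a]\big)+\sum_{w,c}g_{w,c}\,\hat\pi\big(b\mid[x;w,c]\big)\Big).
\]
This is a stochastic matrix with positive entries. Let $\pi(\cdot|x)$ be its stationary distribution, which is unique and positive. The composite player then plays $(x,b)$ with probability
\[
\mu(\sigma(x))\sum_a\pi(a|x)P(a,b)=\mu(\sigma(x))\,\pi(b|x)=\mu(x,b)>0 .
\]
This proves the claim for the sequences at $x$, and it is the induction hypothesis for their children. Sequences that are not offered are played by neither player. The construction at $x$ uses $\hat\pi$ only at the copies of $x$ and of its ancestors.\qed

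\end{document}
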